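# A counting proof of the Ringel–Xiong theorem on radical square zero rings

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let Λ be a connected left artinian ring with radical square zero and n simple modules. Ringel and Xiong proved that either Λ is self-injective, or every module M with Extⁱ(M,Λ) = 0 for 1 ≤ i ≤ n+1 is projective. We give a short proof by counting subsets of the set of simple modules. It needs neither the artinian hypothesis nor finite generation of M. We then deduce their two structure theorems, and show that the bound n+1 can be attained by a finitely generated module only if Λ is also right artinian.

## 1. The theorem and earlier work

Throughout, Λ is a nonzero ring with an ideal J such that J² = 0 and Λ/J is semisimple artinian. This includes all left artinian rings with radical square zero. We assume that Λ is *connected*: its only central idempotents are 0 and 1.

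Modules are left modules, not necessarily finitely generated, and *self-injective* means that Λ is injective as a left module. We identify isomorphic simple modules and let n be their number.

**Theorem A.** *The following are equivalent.*

1. *Λ is self-injective and is not a simple ring.*
2. *Some non-projective module M satisfies Extⁱ(M,Λ) = 0 for 1 ≤ i ≤ n+1.*
3. *Some non-projective simple module S satisfies Extⁱ(S,Λ) = 0 for 1 ≤ i ≤ n.*

**Earlier work.** Chen [C] proved that a connected artin algebra with radical square zero is either self-injective or has only projective finitely generated Gorenstein-projective modules. Ringel and Xiong strengthened this to Theorem A for left artinian rings [RX, Theorem 2]. Theirs is the simplest complete proof I know of in the literature.

Its core is [RX, Lemma 2]: if S is a non-projective simple module with Ext¹(S,Λ) = 0, then its syzygy is simple and its projective cover is injective. The first assertion is proved with an auxiliary non-split extension. The second uses a length-three submodule of an injective envelope, a pushout, and a comparison of socles. They then iterate the lemma and analyse a cycle of simple syzygies.

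For artin algebras, the later ℧-sequences of Ringel and Zhang [RZ, 1.5 and 3.2] give another way to control these syzygies, through minimal left approximations. Ringel [R, 5.4] uses that method for a related self-injectivity criterion.

**What is new.** Our proof of Theorem A dispenses with the structural lemma and its iteration. It never needs to show that a syzygy is simple or that an individual projective is injective. It uses no injective envelopes, pushouts, lengths, approximations or duality. Instead it treats all simple modules at once and uses two counts:

- A descending chain of n+1 nonempty subsets of an n-element set has two equal consecutive terms.
- Any k pairwise disjoint nonempty subsets of a k-element set cover it.

The two preparatory observations have precedents. Step 1 below is a variant of [RX, Lemma 1], and Step 2 shortens an argument that Chen uses for simple Gorenstein-projective modules. Both papers also finish by invoking connectedness. All these steps are proved here.

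Section 2 contains the whole proof of Theorem A. Sections 3 and 4 recover the other two theorems of [RX] from it, and extend the last one beyond artin algebras.

**Standard facts.** We use the following; see [AF, §§27–28] for projective covers.

**(F1)** Every module M has a projective cover P_M → M. Its kernel ΩM lies in JP_M, so it is semisimple, and it is zero exactly when M is projective. We have Ext¹(M,N) = 0 if and only if every map ΩM → N extends to P_M. Also Extⁱ⁺¹(M,N) ≅ Extⁱ(ΩM,N) for i ≥ 1.

**(F2)** For S simple, ΩS = JP_S contains every proper submodule of P_S. The module Λ is a finite direct sum of modules P_S, and each P_S occurs.

**(F3)** If Ext¹(S,N) = 0 for all simple S, then N is injective. Indeed, every module L is an extension of the semisimple modules L/JL and JL, so Ext¹(L,N) = 0.

## 2. Proof of Theorem A

Let σ(M) be the set of simple summands of ΩM. It is nonempty when M is not projective. For d ≥ 0, put

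X_d = { non-projective simple modules S : Extⁱ(S,Λ) = 0 for 1 ≤ i ≤ d }.

**Step 1.** *If Extⁱ(M,Λ) = 0 for 1 ≤ i ≤ d+1, then σ(M) ⊆ X_d.*

Let U ∈ σ(M). The required Ext groups vanish by (F1). If U were projective, it would be a summand of Λ, so the projection ΩM → U would extend to P_M. This is impossible, since every map P_M → U kills JP_M ⊇ ΩM.

**Step 2.** *If S ∈ X₁ and T ≠ S is simple, then σ(S) ∩ σ(T) = ∅.*

A common summand would give a nonzero map ΩS → P_T, and this map extends to g: P_S → P_T. Since T is not a quotient of P_S, we have g(P_S) ⊆ JP_T. Then g(ΩS) = Jg(P_S) = 0, a contradiction.

**Step 3.** *If X_n ≠ ∅, then Λ is self-injective.*

The sets X₀ ⊇ X₁ ⊇ … ⊇ X_n are nonempty and have at most n elements. Hence X_d = X_{d+1} for some d. Call this set X; it is contained in X₁.

By Steps 1 and 2, the sets σ(S) with S ∈ X are |X| pairwise disjoint nonempty subsets of X. So they cover X. By Step 2 again, σ(T) is disjoint from X for every simple T ∉ X.

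The simple subquotients of P_S are S and the members of σ(S). Thus, for S ∈ X and T ∉ X, the modules P_S and P_T have no simple subquotient in common, and there are no nonzero maps between them in either direction. The projection of Λ onto the sum of its summands P_S with S ∈ X is therefore a nonzero central idempotent of End(Λ) = Λᵒᵖ. By connectedness it is 1. So every simple module lies in X ⊆ X₁, and Λ is self-injective by (F3).

**Conclusion.** Step 1 with d = n gives (2) ⇒ (3). Since Λ is connected, it is simple exactly when it is semisimple, that is, when all its simple modules are projective. So Step 3 gives (3) ⇒ (1). For (1) ⇒ (2), take any non-projective simple module. ∎

The last implication produces a simple module, so the theorem also holds with M required to be finitely generated.

## 3. The syzygies of a simple module

From now on assume that **Λ is not self-injective**. For a non-projective simple module S, let h(S) be the least i ≥ 1 with Extⁱ(S,Λ) ≠ 0. It exists by Theorem A. For such S, we also have soc P_S = ΩS by (F2).

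For left artinian rings, the next result is [RX, Theorem 1].

**Theorem B.** *If S ∈ X_d, then S, ΩS, …, ΩᵈS are pairwise non-isomorphic, simple and non-projective. The projective cover of ΩⁱS is injective for 0 ≤ i < d.*

*Proof.* First let U ∈ X₁, and let f be a projection of ΩU onto a simple summand. Extend f to an endomorphism g of P_U. Since g does not kill JP_U, its image is not contained in JP_U, so g is onto. Hence f(ΩU) = Jg(P_U) = ΩU, and ΩU is simple.

For simple T ≠ U, Step 2 gives Hom(ΩT,P_U) = Hom(ΩT,ΩU) = 0, so Ext¹(T,P_U) = 0. Also Ext¹(U,P_U) = 0, since U ∈ X₁. By (F3), P_U is injective.

Now let S ∈ X_d. Step 1 and the first paragraph give ΩⁱS ∈ X_{d−i} for 0 ≤ i ≤ d, and the second paragraph applies when i < d. These modules are distinct because h(ΩⁱS) = h(S) − i. ∎

## 4. When the bound is attained

In this section Λ is also **left artinian**.

Following [RX], the quiver Γ(Λ) has the simple modules as vertices. It has an arrow T → S when Ext¹(T,S) ≠ 0, that is, when S ∈ σ(T). The arrow has value ab, where a is the length of soc P_T and b is the possibly infinite length of Q_S/S. Here Q_S is the injective envelope of S.

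*The value is 1 exactly when P_T is injective, and then ΩT = S.* Indeed, if a = b = 1, then P_T has socle S and embeds in Q_S, and both modules have length two. Conversely, if P_T is injective, then it equals Q_S, so ΩT = soc P_T = S and a = b = 1.

Let Δ(n,t) be the oriented cycle S₀ → S₁ → … → S_{n−1} → S₀ whose last arrow has value t and whose other arrows have value 1. We allow t = ∞. Write P_i for the projective cover of S_i. Then "Γ(Λ) = Δ(n,t) for some t > 1" means precisely:

> **(Δ)** The simple modules can be numbered so that σ(S_i) = {S_{i+1}}, with indices modulo n, the modules P₀, …, P_{n−2} are injective, and P_{n−1} is not.

Write (−)\* = Hom(−,Λ). If F₁ → F₀ is a minimal projective presentation of a finitely presented module M, its *transpose* Tr M is the cokernel of F₀\* → F₁\*. We use one standard fact [AF, §32]: over a semiperfect ring, Tr gives mutually inverse bijections between the isomorphism classes of indecomposable non-projective finitely presented left and right modules.

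**Theorem C.**

**(a)** *If X_{n−1} ≠ ∅, or if some non-projective module M satisfies Extⁱ(M,Λ) = 0 for 1 ≤ i ≤ n, then (Δ) holds.*

**(b)** *If (Δ) holds, then S₀ is the only simple module S with Extⁱ(S,Λ) = 0 for 1 ≤ i ≤ n−1, and Extⁿ(S₀,Λ) ≠ 0.*

**(c)** *Suppose that (Δ) holds, and write P₀ = Λe with e idempotent. A finitely generated non-projective module M with Extⁱ(M,Λ) = 0 for 1 ≤ i ≤ n exists if and only if Λ is right artinian. In that case the only indecomposable such module is M = Tr(eΛ/eJ), and Extⁿ⁺¹(M,Λ) ≠ 0.*

For an artin algebra with standard duality D, we have eΛ/eJ ≅ DS₀, so this gives [RX, Theorem 3]. In the arXiv version of that theorem, the hypotheses "not self-injective" in (a) and "non-projective" in (c) are implicit. Part (c) is proved there only for artin algebras.

*Proof of (a).* By Step 1, either hypothesis gives some S ∈ X_{n−1}. By Theorem B, the modules S_i = ΩⁱS with 0 ≤ i < n are all the simple modules, none is projective, and P₀, …, P_{n−2} are injective. Since Λ is not self-injective, P_{n−1} is not injective. By Step 2, the nonempty set σ(S_{n−1}) contains none of S₁, …, S_{n−1}, so it is {S₀}.

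*Proof of (b).* Let i ≤ n−2. Then ΩS_i = S_{i+1} has no nonzero map to P_{n−1}, whose socle is a sum of copies of S₀. So Ext¹(S_i,P_{n−1}) = 0. The other P_j are injective, hence Ext¹(S_i,Λ) = 0. Now (F3) forces Ext¹(S_{n−1},Λ) ≠ 0. By (F1), h(S_i) = n − i for 0 ≤ i < n, which proves (b).

*Proof of (c).* No simple module is projective, so J is the socle of the left module Λ. Writing P_i = Λe_i with e₀ = e, we get S_i\* ≅ e_iJ ≠ 0. For i ≥ 1 this right module is a quotient of P_{i−1}\*, because S_i = ΩS_{i−1} and Ext¹(S_{i−1},Λ) = 0. So it is finitely generated. As J is semisimple on the right, **Λ is right artinian if and only if eJ is finitely generated**. Put E = eΛ/eJ.

Suppose M is as in (c). By Step 1 and (b), ΩM ≅ S₀ᶜ for some integer c ≥ 1, and hence Extⁿ⁺¹(M,Λ) ≠ 0. Let F₂ → F₁ → F₀ begin a minimal projective resolution of M, so that F₁ ≅ (Λe)ᶜ. The sequence

F₀\* → F₁\* → F₂\*

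is exact because Ext¹(M,Λ) = 0. By minimality, each map has image in the radical of its target. In particular the second map kills F₁\*J, so the image of the first is exactly F₁\*J ≅ (eJ)ᶜ. Thus eJ is finitely generated and Tr M ≅ Eᶜ. If M is indecomposable, then c = 1 and M ≅ Tr E.

Conversely, suppose eJ is finitely generated, and let G → eJ be a projective cover. Dualizing G → eΛ gives a map u: Λe → G\* whose cokernel N = Tr E is indecomposable and non-projective. The image of u is a nonzero quotient of Λe contained in JG\*, so ΩN = im u ≅ S₀.

Let f: ΩN → Λ be any map. Its image lies in J, so fu, viewed as an element of (Λe)\* = eΛ, lies in eJ = im u\*. This says that f extends to G\*. Hence Ext¹(N,Λ) = 0. Finally, (b) gives Extⁱ⁺¹(N,Λ) ≅ Extⁱ(S₀,Λ) = 0 for 1 ≤ i ≤ n−1. ∎

Parts (a) and (c) together determine when the bound is optimal.

**Corollary.** *Let Λ be connected, left artinian and not self-injective, with radical square zero and n simple modules. The vanishing of Extⁱ(M,Λ) for 1 ≤ i ≤ n forces every finitely generated module M to be projective, except precisely when Λ is right artinian and Γ(Λ) = Δ(n,t) with t > 1.*
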